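\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{fact}{Fact}
\newtheorem{ques}{Question}
\newtheorem{guess}{Guess}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{convn}[subsubsection]{Convention}
\newtheorem{notn}[subsubsection]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\cA}{\mathcal A}\nc{\cC}{\mathcal C}\nc{\cD}{\mathcal D}\nc{\cE}{\mathcal E}
\nc{\cF}{\mathcal F}\nc{\cM}{\mathcal M}\nc{\cR}{\mathcal R}\nc{\cX}{\mathcal X}
\nc{\fb}{\mathfrak b}\nc{\fg}{\mathfrak g}\nc{\fj}{\mathfrak j}\nc{\fk}{\mathfrak k}
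\nc{\fl}{\mathfrak l}\nc{\fn}{\mathfrak n}\nc{\fp}{\mathfrak p}\nc{\ft}{\mathfrak t}
\nc{\fu}{\mathfrak u}
\nc{\Gm}{{\mathbb G_m}}\nc{\Ga}{{\mathbb G_a}}\nc{\bA}{\mathbb A}\nc{\bD}{\mathbb D}
\nc{\bZ}{\mathbb Z}
\nc{\LG}{{\mathcal LG}}\nc{\LU}{{\mathcal LU}}\nc{\LUm}{{\mathcal LU^-}}
\nc{\D}{\on{D}}\nc{\Hom}{\on{Hom}}\nc{\Vect}{\on{Vect}}\nc{\Gr}{\on{Gr}}\nc{\Fl}{\on{Fl}}
\nc{\Ad}{\on{Ad}}\nc{\ad}{\on{ad}}\nc{\colim}{\on{colim}}
\nc{\Av}{\mathbf{Av}}\nc{\pr}{\mathbf{pr}}\nc{\Id}{\mathbf{Id}}\nc{\sh}{\mathbf{sh}}
\nc{\ba}{\mathbf a}\nc{\mon}{{\on{mon}}}\nc{\inv}{{\on{inv}}}\nc{\wt}{\widetilde}
\nc{\lau}[1]{(\!(#1)\!)}\nc{\pow}[1]{[\![#1]\!]}

\begin{document}

\title[Nearby cycles for loop group categories]{Nearby cycles and the long intertwining functor for arbitrary loop group categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Chen proved that the long intertwining functor from $U^-\lau t$-invariant to $U\lau t$-coinvariant D-modules on the affine Grassmannian is inverted by nearby cycles. We give a necessary and sufficient condition for this to hold in an arbitrary category with a loop group action. For twisted D-modules on any indscheme of ind-finite type, the condition says that every relevant semi-infinite orbit contains a $\Gm$-fixed point. For a level structure $(K,\chi)$, it says that the associated Higgs fields have no formal residue, and we construct such level structures for every irregular type. The condition also holds for a category of unbounded depth in which the wild parameters vary. It is not preserved by extensions of categories.
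\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation: the range of the nearby cycles formula}
We work over an algebraically closed field $k$ of characteristic $0$. A cocharacter $\gamma$ of a connected reductive group $G$ determines two opposite parabolic subgroups, with unipotent radicals $U$ and $U^-$. If the loop group $\LG$ acts on a DG category $\cC$, then passing from invariants to coinvariants gives the \emph{long intertwining functor}
$$\Upsilon:\cC^{\LUm}\hookrightarrow \cC\xrightarrow{\ \pr\ }\cC_{\LU}.$$
Our starting point is the main result of \cite{Ch} (Theorems 1--3 there).

\begin{fact}\label{fact}
For $\cC=\D(\Gr_G)$, the functor $\Upsilon$ is an equivalence. The Verdier pairing puts $\cC^{\LU}$ and $\cC^{\LUm}$ in duality. The unit of this duality, which is also the kernel of $\Upsilon^{-1}$, is the sheaf of nearby cycles at $s=0$ of the graph of $\gamma(s)$.
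\end{fact}

The same paper treats the affine flag variety. It also records S.~Raskin's conjecture that $\Upsilon$ is always an equivalence for Borel subgroups, and reports that D.~Yang has found a counterexample. This leaves the following problem.

\begin{ques}
For exactly which categories is $\Upsilon$ inverted by nearby cycles?
\end{ques}

There is one visible obstruction. Nearby cycles along a $\Gm$-action are monodromic for that action, so the formula can only hold if $\cC^\LUm$ and $\cC_\LU$ consist of $\gamma$-monodromic objects.

\begin{guess}\label{guess}
There is no other obstruction.
\end{guess}

We prove the guess for twisted D-modules on indschemes of ind-finite type. We show that it is false for general categories, and we find the condition that replaces it.

\subsection{Main theorems}

\subsubsection{Arbitrary categories}
Call a monodromic object $\cM\in\cC$ \emph{contractive} if maps into $\cM$ satisfy the contraction principle for lines of positive weight (Definition \ref{defn-contractive}). Call it \emph{complete} if it receives no nonzero maps from monodromic objects killed by $\pr$. The following theorem puts no finiteness condition on $\cC$ (see Theorem \ref{thm-abstract}).

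\begin{mainthm}\label{main1}
Let $\cC$ be any category with an action of $\LG$, at any level. Nearby cycles give an inverse to $\Upsilon$ if and only if $\cC^\LUm$ and $\cC_\LU$ are monodromic, and all invariant objects and all complete objects are contractive.
\end{mainthm}

When $\cC$ has weakly $\Gm$-equivariant compact generators, contractivity is a one-sided bound on weights.

\subsubsection{Indschemes}
The next theorem requires neither properness nor homogeneity (see Theorem \ref{thm-geometric}).

\begin{mainthm}\label{main2}
Let $Z$ be a separated $\LG$-indscheme of ind-finite type with an equivariant twisting $\chi$, which may be exponential. The following are equivalent for $\cC=\D_\chi(Z)$:
\begin{itemize}
\item the nearby cycles sheaf of the graph of $\gamma$ is the unit of the duality between $\cC^\LUm$ and $(\cC^\vee)^\LU$;
\item $\cC^\LUm$ and $\cC_\LU$ are monodromic;
\item every relevant orbit of $\LU$ or of $\LUm$ on $Z$ contains a $\gamma$-fixed point.
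\end{itemize}
They imply that $\Upsilon$ is an equivalence.
\end{mainthm}

For $\Gr_G$ and $\Fl_G$ the third condition is the Iwasawa decomposition, so we obtain a new proof of Fact \ref{fact}.

\subsubsection{Wild level structures}
Let $K\subset\LG$ be a connected compact open subgroup and $\chi$ a multiplicative local system on it. Let $\beta\in\fk^*$ be the differential of the exponential part of $\chi$. The next result combines Theorems \ref{thm-residue} and \ref{thm-types}.

\begin{mainthm}\label{main3}
The conditions of Theorem \ref{main2} hold for $\D_\chi(\LG/K)$ and all $\gamma$ if and only if every Higgs field extending $\beta$ has formal residue zero. Such pairs $(K,\chi)$ exist for every irregular type.
\end{mainthm}

\subsubsection{Two examples}
The last theorem concerns categories in which the conductor of the wild parameter jumps. It is proved in \S\ref{ssec-tate} and \S\ref{ssec-counter}.

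\begin{mainthm}\label{main4}
(1) Let $G=\on{GL}_r$ and $\lambda\in k$. The category of D-modules on $k\lau t^r$ that are $\lambda$-equivariant for the constant scalars satisfies the conditions of Theorem \ref{main1} for all $\gamma$.

(2) For $G=\on{SL}_2$ there is a counterexample to Guess \ref{guess}. It is an extension of two categories that satisfy the conditions of Theorem \ref{main2}.
\end{mainthm}

Every character of the central subgroup $1+tk\pow t$ occurs in the category in (1). Thus the nearby cycles formula requires neither bounded depth nor a discrete set of wild parameters.

\subsection{Earlier work and scope}

\subsubsection{Earlier work}
For finite-dimensional groups, nearby cycles were related to Jacquet and intertwining functors in \cite{ENV,BFO,CY,GIT}. The invertibility of intertwining functors for categorical representations of such groups is studied in \cite{CGY,GRV}. The $p$-adic model is \cite{BK}.

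Proposition \ref{prop-automatic} is modelled on a classical property of Casselman's functor: the weight vectors in the $\fn$-adic completion of a Harish-Chandra module are $\fn^-$-finite (see the introduction of \cite{CGY}). For the contraction principle see \cite{DG2}. The invariance argument in Lemma \ref{lem-psi} is that of \cite{Ch}. The groups in Theorem \ref{thm-types} are loop group versions of those of J.-K.~Yu \cite{Yu}. The partition of the loop Lie algebra by polar parts is studied in \cite{NY}.

\subsubsection{What is not proved}
Our criteria decide when nearby cycles invert $\Upsilon$. The functor can be invertible for other reasons, for instance when $G$ is a torus. In Theorem \ref{main1} the nearby cycles are formed inside the category of invariants, whereas in Theorem \ref{main2} they are the usual ones. We do not know whether Guess \ref{guess} holds for all compactly generated $\LG$-categories. We treat D-modules at one point of a curve, and do not discuss factorization or other sheaf theories.

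\subsection{Organization of this paper}
Precise statements are in \S\ref{s-statements}, and the tools are in \S\ref{s-prep}. Theorems \ref{main1} and \ref{main2} are proved in \S\ref{s-proofs1}. Theorems \ref{main3} and \ref{main4} are proved in \S\ref{s-proofs2}.

\subsection{Notations and conventions}

\begin{convn}(Categories)
DG categories are presentable. Functors are continuous, except for some right adjoints and inclusions of right orthogonals. We write $\Hom$ for the mapping complex. Group actions are strong, in the sense of \cite{Ber}. For a pro-unipotent group $H$, the category $\cC^H$ is a full subcategory of $\cC$. We view the right adjoint $\Av_*^H$ of the inclusion as an endofunctor of $\cC$.
\end{convn}

\begin{notn}(Groups)
Fix a maximal torus $T\subset G$, with Weyl group $W$, and a cocharacter $\gamma:\Gm\to T$. The roots of $U$ are those with $\langle\alpha,\gamma\rangle>0$, and the roots of $U^-$ are their negatives. The loop groups $\LU$ and $\LUm$ are the increasing unions of the pro-unipotent groups
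$$U_n=t^{-n\gamma}\,U\pow t\,t^{n\gamma},\qquad U^-_n=t^{n\gamma}\,U^-\pow t\,t^{-n\gamma}.$$
An \emph{affine root subgroup} is a subgroup $\{x_\alpha(at^m)\}\simeq\Ga$. The group $\Gm$ acts on it through $\gamma$ with weight $\langle\alpha,\gamma\rangle$.
\end{notn}

\begin{convn}(D-modules)
Restrictions and fibers are taken in the $!$-sense. The \emph{integral} of a D-module over a scheme is the de Rham cohomology of its $!$-pullback. A geometric point has values in an algebraically closed extension of $k$. A complex of D-modules vanishes if all its geometric fibers vanish.

We write $i:\{0\}\to\bA^1$ and $j:\Gm\to\bA^1$ for the embeddings. We write $\Gamma:\cC\otimes\D(\bA^1)\to\cC$ for de Rham cohomology along the line.
\end{convn}

\section{Statements of the results}\label{s-statements}

\subsection{Categorical players}

\begin{defn}
A \emph{$\gamma$-category} is a DG category $\cC$ with actions of $\LU\rtimes\Gm$ and $\LUm\rtimes\Gm$ that extend the same action of $\Gm$. We put $\cC^\LUm=\bigcap_n\cC^{U_n^-}$. We let $\pr:\cC\to\cC_\LU$ be the quotient by the subcategory generated under colimits by the kernels of the functors $\Av_*^{U_n}$.
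\end{defn}

Every $\LG$-category, at any level, is a $\gamma$-category. Replacing $\gamma$ by $\gamma^{-1}$ exchanges $U$ and $U^-$.

\subsubsection{Monodromic objects}\label{sssec-mon}
The Mellin transform identifies $(\D(\Gm),\star)$ with the tensor category of $\bZ$-equivariant $k[h]$-modules. The inclusion $k[h]\subset k(h)$ gives an exact triangle
$$\cE\to\delta_1\to\cR,$$
in which $\cR$ is an idempotent algebra. Up to a shift, $\cE$ is the ind-local system $\bigoplus_{c\in k/\bZ}s^ck[s^{\pm1},\log s]$.

An object $\cF$ of a $\Gm$-category is \emph{monodromic} if $\cR\star\cF=0$. The category is monodromic if all its objects are. The functor $\cE\star-$ is right adjoint to the inclusion $\cC^\mon\subset\cC$, and it identifies $\cC^\mon$ with the quotient of $\cC$ by $\cR\star\cC$.

Let $\cC^\wedge\subset\cC^\mon$ be the right orthogonal of $\ker(\pr)\cap\cC^\mon$. Its objects are called \emph{complete}. If $\cC_\LU$ is monodromic, it is the quotient of $\cC^\mon$ by $\ker(\pr)\cap\cC^\mon$. In that case
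\begin{equation}\label{eq-complete}
\pr:\cC^\wedge\xrightarrow{\ \sim\ }\cC_\LU .
\end{equation}

\subsubsection{Weights}\label{sssec-weights}
A weakly $\Gm$-equivariant object $Q\in\cC$ has an endomorphism $h$, the obstruction to strong equivariance. We normalize its sign so that, for the sheaf $\cD_Y$ on a smooth $\Gm$-variety, $h$ is right multiplication by the vector field generating the action.

The operator $h$ is additive under exterior products, and $\cR\star Q\simeq Q\otimes_{k[h]}k(h)$. For $c\in k$, put $Q_c=\on{Cone}(h-c)$. This object is monodromic, and $\cE\star Q$ is a colimit of finite extensions of shifts of the $Q_c$.

We say that $\cC$ is \emph{graded} if it is generated by compact objects that are weakly equivariant. The dual $\bD Q\in\cC^\vee$ of such an object is weakly equivariant for $\gamma^{-1}$, with operator $\bD h$. Hence $\cC^\vee$ is then graded too.

\begin{defn}\label{defn-contractive}
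For $d\ge1$, let $\Gm$ act on $\bA^1$ with weight $d$, and let $\cC_d\subset\cC\otimes\D(\bA^1)$ be the monodromic subcategory for the diagonal action. An object $\cM\in\cC^\mon$ is \emph{contractive} if the map
\begin{equation}\label{eq-contraction}
\Gamma:\Hom(\cX,i_*\cM)\to\Hom(\Gamma\cX,\cM)
\end{equation}
is an isomorphism for all $d\ge1$ and all $\cX\in\cC_d$.
\end{defn}

\subsection{Nearby cycles and the inverse of the long intertwining functor}

\begin{constr}
If an algebraic group $H$ acts on $\cC$, let $\sh_H$ be the corresponding $\D(H)$-linear autoequivalence of $\cC\otimes\D(H)$. For $\cC=\D(Z)$, it is the pushforward along $(z,g)\mapsto(gz,g)$. For $\cF\in\cC$, put
$$\ba(\cF)=j_*\,\sh_\Gm(\cF\boxtimes\cE).$$
This is the family $\gamma(s)\cdot\cF$, tensored with $\cE$ and extended across $s=0$. The functor $\sh_\Gm$ turns the action on the second factor into the diagonal action, so $\ba(\cF)\in\cC_1$. We also have $\Gamma\ba(\cF)=\cE\star\cF$.

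Consider the functor $\cM\mapsto\Hom(\ba(\cF),i_*\cM)$. If it is corepresentable on $\cC$, we denote the corepresenting object by $\Psi(\cF)$. If it is corepresentable on $\cC^\LUm$, we denote the corepresenting object by $\Psi^\inv(\cF)$. Applying $\Gamma$ to the universal map $\ba(\cF)\to i_*\Psi^\inv(\cF)$ gives the second arrow in
\begin{equation}\label{eq-zigzag}
\cF\longleftarrow\cE\star\cF\xrightarrow{\ \eta_\cF\ }\Psi^\inv(\cF).
\end{equation}
\end{constr}

\begin{rem}\label{rem-holonomic}
The object $\Psi(\cF)=i^*\ba(\cF)$ exists when $\cF$ is a colimit of holonomic twisted D-modules. It is then given by Beilinson's formula \cite{Bei} for the nearby cycles of the family $\gamma(s)\cdot\cF$, with all eigenvalues of the monodromy included. If $\Psi(\cF)$ exists and is $\LUm$-invariant, it equals $\Psi^\inv(\cF)$.
\end{rem}

\begin{thm}\label{thm-abstract}
For any $\gamma$-category $\cC$, the following conditions are equivalent.
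\begin{itemize}
\item[(i)] The object $\Psi^\inv(\cF)$ exists for every $\cF\in\cC$. The arrows \eqref{eq-zigzag} become invertible in $\cC_\LU$, and they are invertible if $\cF\in\cC^\LUm$.
\item[(ii)] The categories $\cC^\LUm$ and $\cC_\LU$ are monodromic, and every object of $\cC^\LUm$ or of $\cC^\wedge$ is contractive.
\end{itemize}
If $\cC$ is graded, they are also equivalent to the following one.
\begin{itemize}
\item[(iii)] The categories $\cC^\LUm$ and $\cC_\LU$ are monodromic. For each compact weakly equivariant $Q$, each $c\in k$ and all integers $n\gg0$, the object $Q_{c+n}$ is killed by $\pr$ and is left orthogonal to $\cC^\LUm$.
\end{itemize}
When these conditions hold, $\Upsilon$ is an equivalence and $\Psi^\inv\simeq\Upsilon^{-1}\circ\pr$.
\end{thm}

For dualizable $\cC$, let $\mathbf u\in\cC\otimes\cC^\vee$ be the unit of the duality. We form $\Psi(\mathbf u)$ using the action on the first factor.

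\begin{cor}\label{cor-duality}
Suppose $\cC$ is graded and satisfies the conditions of Theorem \ref{thm-abstract}. Then the pairing $(\cC^\vee)^\LU\otimes\cC^\LUm\to\Vect$ is the counit of a duality. The image of its unit in $\cC\otimes\cC^\vee$ is the kernel of $\Psi^\inv$. This kernel is isomorphic to $\Psi(\mathbf u)$ whenever the latter exists.
\end{cor}

\subsection{Geometric players}

\subsubsection{Twisted D-modules}
Let $Z$ be a separated indscheme of ind-finite type. Let $A=\mathbb G_m^a\times\mathbb G_a^b$, let $\wt Z\to Z$ be an $A$-torsor, and let $\chi$ be a multiplicative rank one local system on $A$. Suppose $\LG$ acts on $\wt Z$, commuting with $A$. As usual, each of the groups $U_n\rtimes\Gm$ and $U_n^-\rtimes\Gm$ preserves a cofinal family of finite type closed subschemes of $Z$, and acts on their preimages through finite-dimensional quotients.

Put $\D_\chi(Z)=\D(\wt Z)^{A,\chi}$. This category is graded, since it is generated by the twisted D-modules induced from $\Gm$-equivariant coherent sheaves on finite type closed subschemes (see \cite{DG1}). Its dual is $\D_{\chi^{-1}}(Z)$, and $\mathbf u$ is the dualizing sheaf of the diagonal. Hence $\Psi(\mathbf u)$ exists by Remark \ref{rem-holonomic}. For $Z=\Gr_G$, it is the kernel $\Psi_\gamma[-1]$ of \cite{Ch} with the two factors exchanged.

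\begin{defn}
The stabilizer in $\LU$ of a geometric point $z$ of $Z$ acts on the fiber of $\wt Z$ through a homomorphism to $A$. The orbit $\LU\cdot z$ is \emph{relevant} if $\chi$ is trivial on the image of this homomorphism. The same definition applies to $\LUm$.
\end{defn}

\begin{thm}\label{thm-geometric}
For $\cC=\D_\chi(Z)$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The pairing $(\cC^\vee)^\LU\otimes\cC^\LUm\to\Vect$ is the counit of a duality whose unit has image $\Psi(\mathbf u)$ in $\cC\otimes\cC^\vee$.
\item[(b)] The categories $\cC^\LUm$ and $\cC_\LU$ are monodromic.
\item[(c)] Every relevant orbit of a geometric point, under $\LU$ or under $\LUm$, contains a $\gamma$-fixed point.
\item[(d)] The conditions of Theorem \ref{thm-abstract} hold.
\end{itemize}
\end{thm}

\subsection{Level structures}

\subsubsection{Higgs fields}
Put $F=k\lau t$. Fix a nondegenerate invariant symmetric form $(\ ,\ )$ on $\fg$, and let $\langle\xi,\xi'\rangle$ be the constant term of $(\xi,\xi')$. This identifies $\fg(F)$ with its continuous dual.

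The semisimple part of an element $\xi\in\fg(F)$ is conjugate over $\overline F$ to some $\sum_q\xi_qt^q\in\ft\lau{t^{1/m}}$, unique up to $W$. We call $\sum_{q<0}\xi_qt^q$ the \emph{polar part}, or irregular type, of $\xi$. We call $\xi_0$ its \emph{formal residue}.

\begin{defn}
A \emph{level structure} consists of a connected closed subgroup $K$ of a parahoric subgroup that contains a congruence subgroup, a homomorphism $K\to A$, and a local system $\chi$ on $A$ as above. It defines a twisting on $Z=\LG/K$.

Let $\beta\in\fk^*$ be the pullback of $d\chi|_{\on{Lie}\mathbb G_a^b}$ along $K\to A\to\mathbb G_a^b$, and put
$$\cA(K,\beta)=\{\xi\in\fg(F):\ \langle\xi,-\rangle|_\fk=\beta\}.$$
We allow elements of $\cA(K,\beta)$ to be defined over any algebraically closed extension of $k$.
\end{defn}

\begin{thm}\label{thm-residue}
The category $\D_\chi(\LG/K)$ satisfies the conditions of Theorem \ref{thm-geometric} for every $\gamma$ if and only if every element of $\cA(K,\beta)$ has formal residue zero.
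\end{thm}

\begin{thm}\label{thm-types}
For every $\xi\in\fg(F)$, there is a level structure such that all elements of $\cA(K,\beta)$ have formal residue zero and the same polar part as $\xi$.
\end{thm}

\begin{rem}
The criterion does not involve the toric part of $\chi$, so the tame monodromy is arbitrary. With $\beta=0$, it holds for parahoric subgroups. For $G\neq1$, it fails for their pro-unipotent radicals and for congruence subgroups.
\end{rem}

\section{Preparations}\label{s-prep}

\subsection{Affine root subgroups}

\begin{lem}\label{lem-roots}
Let $\cC$ be a $\gamma$-category.

(1) An object that is invariant under all affine root subgroups of $\LUm$ lies in $\cC^\LUm$.

(2) The category $\ker(\pr)\cap\cC^\mon$ is generated under colimits by monodromic objects that are killed by $\Av_*^V$ for some affine root subgroup $V\subset\LU$.
\end{lem}

\proof
Let $H$ be $U_n$ or $U_n^-$, and let $H'$ run through its congruence subgroups. These are normal in $H$, and $\Id\simeq\colim_{H'}\Av_*^{H'}$. For each $H'$, there are affine root subgroups $V_1,\dots,V_l$ such that multiplication $V_1\times\dots\times V_l\times H'\to H$ is an isomorphism. Hence
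$$\Av_*^H\simeq\Av_*^{V_1}\cdots\Av_*^{V_l}\Av_*^{H'}\simeq\Av_*^{H'}\Av_*^{V_1}\cdots\Av_*^{V_l}.$$

If $\cM$ is invariant under all the $V_i$, each $\Av_*^{H'}\cM$ is therefore $H$-invariant. So is their colimit $\cM$. This proves (1).

If $\Av_*^H\cF=0$, then $\Av_*^{H'}\cF$ is a finite extension of cones of maps $\Av_*^{V_i}\cF'\to\cF'$. Such a cone is killed by $\Av_*^{V_i}$. So the kernels of the functors $\Av_*^V$ generate $\ker(\pr)$. Applying $\cE\star-$, which commutes with these functors, gives (2).
\qed[Lemma \ref{lem-roots}]

\begin{lem}\label{lem-psi}
Let $\cC$ be a dualizable $\gamma$-category such that $\Psi(\mathbf u)$ exists. Then $\Psi(\mathbf u)$ is monodromic in each variable, and $\LUm$-invariant in the first variable.
\end{lem}

\proof
Since $\ba(\mathbf u)$ is monodromic, it has no nonzero maps to objects of the form $\cR\star i_*\cM=i_*(\cR\star\cM)$. So the map $\Psi(\mathbf u)\to\cR\star\Psi(\mathbf u)$ is zero. It becomes invertible after applying $\cR\star-$, hence $\cR\star\Psi(\mathbf u)=0$.

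The object $\mathbf u$ is equivariant for the diagonal action. So $\ba(\mathbf u)$ is unchanged if we form it using $\gamma^{-1}$ on the second factor. This gives monodromicity in the second variable.

Let $V\subset\LUm$ be an affine root subgroup of weight $-d$. Let it act on $\cC\otimes\cC^\vee\otimes\D(\bA^1)$ through the family of homomorphisms $v\mapsto(v,s^dv)$. Over $\Gm$, this is the conjugate by $(\gamma(s),1)$ of the diagonal family $v\mapsto(s^dv,s^dv)$. Hence $\ba(\mathbf u)$ is $V$-invariant. At $s=0$ the group acts on the first factor only. It follows that $\Hom(\Psi(\mathbf u),\cM)=0$ whenever $\Av_*^V\cM=0$, so $\Psi(\mathbf u)$ is $V$-invariant. Now apply Lemma \ref{lem-roots}(1).
\qed[Lemma \ref{lem-psi}]

\subsection{Contractive objects}
Let $\Gamma^R$ be the right adjoint of $\Gamma:\cC_d\to\cC^\mon$. The map \eqref{eq-contraction} is induced by a morphism $i_*\cM\to\Gamma^R\cM$. So $\cM$ is contractive exactly when this morphism is invertible for all $d$.

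\begin{lem}\label{lem-surjective}
If the maps \eqref{eq-contraction} are surjective on $H^0$ for all $d$ and $\cX$, then $\cM$ is contractive.
\end{lem}

\proof
Taking $\cX=\Gamma^R\cM$ shows that $\Gamma^R\cM$ is a retract of $i_*\cM$, so it is supported at the origin. The morphism $i_*\cM\to\Gamma^R\cM$ becomes invertible after applying $i^!$, because $i^!\Gamma^R$ is right adjoint to $\Gamma i_*=\Id$. Hence it is invertible.
\qed[Lemma \ref{lem-surjective}]

The definition of contractivity involves only the action of $\Gm$. Nevertheless it controls both unipotent groups.

\begin{prop}\label{prop-automatic}
In any $\gamma$-category, a contractive object $\cM$ is complete and $\LUm$-invariant.
\end{prop}

\proof
Let $V$ be an affine root subgroup. The autoequivalence $\sh_V$ of $\cC\otimes\D(V)$ is $\Gm$-equivariant. Writing $k_V$ for the constant sheaf, we have
$$\sh_V\circ i_*\simeq i_*,\qquad i^!\circ\sh_V\simeq i^!,\qquad \Gamma\,\sh_V(\cF\boxtimes k_V)\simeq\Av_*^V\cF .$$

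Suppose $V\subset\LU$. Then $V$ is a line of positive weight. For monodromic $\cF$, contractivity gives
$$\Hom(\cF,\cM)\simeq\Hom(\cF\boxtimes k_V,i_*\cM)\simeq\Hom(\sh_V(\cF\boxtimes k_V),i_*\cM)\simeq\Hom(\Av_*^V\cF,\cM).$$
By Lemma \ref{lem-roots}(2), $\cM$ is complete.

Suppose $V\subset\LUm$. Then the dual line $V^*$ has positive weight. The Fourier transform $\D(V^*)\simeq\D(V)$ is $\Gm$-equivariant. With a suitable shift, it sends $\delta_0$ to $\omega_V$ and turns $\Gamma$ into $i^!$. So contractivity says that the right adjoint of
$$i^!:(\cC\otimes\D(V))^\mon\to\cC^\mon$$
sends $\cM$ to $\cM\boxtimes\omega_V$. Since $i^!\circ\sh_V\simeq i^!$, we get $\sh_V(\cM\boxtimes\omega_V)\simeq\cM\boxtimes\omega_V$. Applying $\Gamma$ gives $\Av_*^V\cM\simeq\cM$, so $\cM$ is $V$-invariant. We conclude by Lemma \ref{lem-roots}(1).
\qed[Proposition \ref{prop-automatic}]

\begin{lem}\label{lem-weights}
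Let $\cC$ be graded and $\cM\in\cC^\mon$. Then $\cM$ is contractive if and only if, for each compact weakly equivariant $Q$, each $c\in k$ and each $l\in\bZ$, we have $H^l\Hom(Q_{c+n},\cM)=0$ for $n\gg0$.
\end{lem}

\proof
Let $\cD=k\langle x,\partial\rangle$ be the ring of differential operators on the line of weight $d$. By \S\ref{sssec-weights}, the objects $(Q\boxtimes\cD)_c$ generate $\cC_d$. So it suffices to test \eqref{eq-contraction} on them.

We have $\Gamma(\cD)=\cD/\partial\cD=k[x]$. The operator $h$ is right multiplication by $d\cdot x\partial$, and it acts on $x^{m-1}$ by $-dm$. The functor $\Gamma$ identifies $\Hom(\cD,\delta_0)$ with the graded dual of $k[x]$. Since $Q$ is compact, the map \eqref{eq-contraction} for $\cX=(Q\boxtimes\cD)_c$ is therefore the natural map
$$\bigoplus_{m\ge1}\Hom(Q_{c+dm},\cM)\to\prod_{m\ge1}\Hom(Q_{c+dm},\cM).$$
It is invertible exactly when only finitely many terms contribute to each cohomological degree.
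\qed[Lemma \ref{lem-weights}]

\subsection{Integrals over attracting fibers}
For a finite set $\Sigma\subset k$ and a weakly equivariant object $Q$, let $Q^\Sigma$ be obtained from $Q$ by inverting $h-c$ for all $c\in\Sigma+\bZ_{\le0}$. We say that a graded $\gamma$-category is \emph{$\gamma$-bounded} if, for every compact weakly equivariant $Q$, we have $\pr(Q^\Sigma)=0$ for some $\Sigma$.

\begin{lem}\label{lem-bounded}
If $\cC$ is $\gamma$-bounded and $\cC^\vee$ is $\gamma^{-1}$-bounded, then $\cC$ satisfies condition (iii) of Theorem \ref{thm-abstract}.
\end{lem}

\proof
The object $\cR\star Q$ is a localization of $Q^\Sigma$. For $c\notin\Sigma+\bZ_{\le0}$, the object $Q_c$ is the cone of $h-c$ on $Q^\Sigma$. This gives both assertions about $\cC_\LU$, and likewise those about $(\cC^\vee)_\LUm$.

For $\cM\in\cC^\LUm$, the functional $\langle-,\cM\rangle$ on $\cC^\vee$ factors through $(\cC^\vee)_\LUm$. The remaining assertions now follow from
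$$\langle\cF,\cR\star\cM\rangle\simeq\langle\cR\star\cF,\cM\rangle,\qquad\Hom(Q_c,\cM)\simeq\langle(\bD Q)_c,\cM\rangle[-1].$$
\qed[Lemma \ref{lem-bounded}]

Let $Y$ be a separated scheme of finite type with a $\Gm$-action. Let $Y^0$ be its fixed locus and $Y^+$ its attractor \cite{DG2}. We write $Y_y^+$ for the fiber of $Y^+\to Y^0$ at a geometric point $y$. It maps to $Y$ by a monomorphism.

\begin{lem}\label{lem-attractor}
Let $Q\in\D(Y)$ be coherent and weakly equivariant. There is an integer $N$ such that the integral of $Q^{\{N\}}$ over every $Y_y^+$ vanishes.
\end{lem}

\proof
By \cite{AHR}, $Y$ has an equivariant \'etale cover $Y'\to Y$ with $Y'$ affine. By \cite[Lemmas 1.10 and 1.11]{Ri}, we have $Y'^0=Y'\times_YY^0$ and $Y'^+=Y'^0\times_{Y^0}Y^+$. So we may assume that $Y$ is affine. After an equivariant closed embedding, we may assume that $Y$ is a vector space, with coordinates $x_i$ of weights $w_i$.

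Now $Q$ is a perfect complex of graded $\cD_Y$-modules. Shifting the grading changes $h$ by an integer, so it suffices to treat $Q=\cD_Y$. The integrals are then the fibers of the D-module
$$\cD_Y\Big/\Big(\sum_{w_i>0}\partial_i\cD_Y+\sum_{w_i<0}x_i\cD_Y\Big)$$
on $Y^0$, up to a shift. It is free on the monomials $\prod_{w_i>0}x_i^{a_i}\prod_{w_i<0}\partial_i^{a_i}$. Right multiplication by $\sum_iw_ix_i\partial_i$ acts on such a monomial by the integer
$$-\sum_{w_i>0}w_i(a_i+1)-\sum_{w_i<0}|w_i|\,a_i\ \le\ 0 .$$
\qed[Lemma \ref{lem-attractor}]

\section{Proofs - I}\label{s-proofs1}

\subsection{Proof of Theorem \ref{thm-abstract}}

\subsubsection{(ii) implies (i)}
By (ii) and Proposition \ref{prop-automatic}, both $\cC^\LUm$ and $\cC^\wedge$ coincide with the category of contractive objects. By \eqref{eq-complete}, $\Upsilon$ is an equivalence. Moreover $L=\Upsilon^{-1}\circ\pr$, restricted to $\cC^\mon$, is left adjoint to the inclusion of $\cC^\LUm$. For $\cM\in\cC^\LUm$ we obtain
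$$\Hom(\ba(\cF),i_*\cM)\simeq\Hom(\cE\star\cF,\cM)\simeq\Hom(L(\cE\star\cF),\cM).$$
Thus $\Psi^\inv(\cF)=L(\cE\star\cF)\simeq L(\cF)$, and $\eta$ is the unit of the adjunction. This proves (i) and the last sentence of the theorem.

\subsubsection{(i) implies (ii)}
The assertions about the first arrow of \eqref{eq-zigzag} say that $\cC^\LUm$ and $\cC_\LU$ are monodromic.

The functor $\Psi^\inv$ is continuous, so the universal maps form a morphism $\ba\to i_*\Psi^\inv$ of continuous functors. Tensor it with the identity of $\D(\bA^1)$ and evaluate on $\cX\in\cC_d$. Then push the result forward along
$$\bA^1\times\bA^1\to\bA^1,\qquad(s,x)\mapsto s^dx .$$
The source becomes the convolution $\cE\star\cX$ for the diagonal action, which is $\cX$. The target becomes $i_*\Psi^\inv(\Gamma\cX)$. We have constructed a morphism
$$\cX\to i_*\Psi^\inv(\Gamma\cX)$$
whose image under $\Gamma$ is $\eta_{\Gamma\cX}$.

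Let $\cM$ be invariant or complete. We claim that every map $\Gamma\cX\to\cM$ factors through $\eta_{\Gamma\cX}$. If $\cM$ is invariant, this follows from the naturality of $\eta$ and the invertibility of $\eta_\cM$. If $\cM$ is complete, it holds because the cone of $\eta_{\Gamma\cX}$ lies in $\ker(\pr)\cap\cC^\mon$. So \eqref{eq-contraction} is surjective on $H^0$, and Lemma \ref{lem-surjective} applies.

\subsubsection{The graded case}
Lemma \ref{lem-weights} shows that (iii) implies (ii).

Conversely, assume (ii), so that $\cC^\LUm=\cC^\wedge$. By \eqref{eq-complete}, a monodromic object is killed by $\pr$ if and only if it is left orthogonal to $\cC^\LUm$. Suppose this fails for $Q_{c+n}$ for infinitely many $n>0$. For each such $n$, choose $\cM_n\in\cC^\LUm$ with $H^0\Hom(Q_{c+n},\cM_n)\ne0$. Then $\bigoplus\cM_n$ is invariant, but it is not contractive by Lemma \ref{lem-weights}. This contradicts (ii).
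\qed[Theorem \ref{thm-abstract}]

\subsection{Proof of Corollary \ref{cor-duality}}
The functor $L=\Upsilon^{-1}\circ\pr$ makes $\cC^\LUm$ a retract of $\cC$, so $\cC^\LUm$ is dualizable. An object of $(\cC^\vee)^\LU$ is a functor $\cC\to\Vect$ that factors through $\cC_\LU$. Hence $\Upsilon$ identifies $(\cC^\vee)^\LU$ with the dual of $\cC^\LUm$, through the stated pairing.

Under this identification, the inclusion $(\cC^\vee)^\LU\subset\cC^\vee$ is dual to $L$. So the image of the unit is $(L\otimes\Id)(\mathbf u)$, the kernel of $L\simeq\Psi^\inv$.

Now let the groups act on the first factor of $\cC\otimes\cC^\vee$. Invariants and coinvariants commute with tensoring by the dualizable category $\cC^\vee$. The objects $Q\boxtimes Q'$, with $Q$ compact and weakly equivariant and $Q'$ compact, generate $\cC\otimes\cC^\vee$ and satisfy the bounds in (iii). The proof of Lemma \ref{lem-weights} needs only a set of generators, so $\cC\otimes\cC^\vee$ satisfies (ii). Therefore $\Psi^\inv(\mathbf u)\simeq(L\otimes\Id)(\mathbf u)$. If $\Psi(\mathbf u)$ exists, it equals $\Psi^\inv(\mathbf u)$ by Lemma \ref{lem-psi}.
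\qed[Corollary \ref{cor-duality}]

\subsection{Proof of Theorem \ref{thm-geometric}}
Condition (d) contains (b), and it implies (a) by Corollary \ref{cor-duality}. We show that (c) implies (d), and that each of (a) and (b) implies (c).

\subsubsection{(c) implies (d)}
Condition (c) is unchanged when $\gamma$ and $\chi$ are inverted. By Lemma \ref{lem-bounded}, it therefore suffices to show that $\cC$ is $\gamma$-bounded.

Let $Q$ be compact and weakly equivariant. It is supported on a $\Gm$-stable closed subscheme $Y\subset Z$ of finite type. We regard it as a coherent D-module on the preimage $\wt Y\subset\wt Z$.

\emph{Choice of $\Sigma$.} The group $\Gm$ acts on the fibers of $\wt Y$ over $Y^0$ through finitely many cocharacters $\mu:\Gm\to A$. For each of them, $Q$ is weakly equivariant for the action $\gamma_\mu=\gamma\mu^{-1}$ on $\wt Y$. The corresponding operator differs from $h$ by a scalar. By Lemma \ref{lem-attractor}, there is a finite set $\Sigma$ such that $Q^\Sigma$ has zero integral over all attracting fibers of all the $\gamma_\mu$.

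\emph{Choice of $n$.} Consider the following two conditions on a geometric point $y$ of $Y$:
\begin{itemize}
\item[($1_n$)] $\chi$ is nontrivial on the image in $A$ of the stabilizer of $y$ in $U_n$;
\item[($2_n$)] $U_ny$ contains a $\gamma$-fixed point.
\end{itemize}
They define constructible subsets that increase with $n$. By (c), these subsets cover $Y$. The constructible topology is quasi-compact, so we can fix $n$ such that every geometric point of $Y$ satisfies ($1_n$) or ($2_n$).

We claim that $\Av_*^{U_n}Q^\Sigma=0$. Up to a shift, the fiber of this object at a geometric point $\wt z$, lying over $z\in Z$, is the integral of $Q^\Sigma$ over $U_n\wt z\cap\wt Y$. It vanishes unless the orbit meets $\wt Y$, so we may assume $z\in Y$.

If $z$ satisfies ($1_n$), the fiber vanishes because the object is both $U_n$-invariant and $(A,\chi)$-equivariant.

Otherwise $U_nz$ contains a fixed point. This point is $\lim_{s\to0}\gamma(s)z$, so it lies in $Y$. We may thus assume that $z$ is fixed. Then $\wt z$ is fixed by one of the $\gamma_\mu$. By the choice of $\Sigma$, it remains to prove that
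\begin{equation}\label{eq-orbit}
U_n\wt z\cap\wt Y=\wt Y^+_{\wt z}
\end{equation}
up to nilpotents, where the attractor is taken for $\gamma_\mu$.

The action $\gamma_\mu$ contracts $U_n\wt z$ to $\wt z$. So the left side of \eqref{eq-orbit} maps to the right side over $\wt Y$.

Conversely, let $\wt y$ be a geometric point of $\wt Y^+_{\wt z}$, lying over $y$. Suppose $u\wt y=a\wt y$ with $u\in U_n$ and $a\in A$. Applying $\gamma_\mu(s)$ and letting $s\to0$ gives $\wt z=a\wt z$, so $a=1$. Thus $y$ does not satisfy ($1_n$), and $U_ny$ contains a fixed point. That point is the limit of $y$, which is $z$. Hence $\wt y=u'a'\wt z$ with $u'\in U_n$ and $a'\in A$, and passing to the limit again gives $a'=1$. So the monomorphism $(\wt Y^+_{\wt z})_{\on{red}}\to\wt Y$ factors through the locally closed subscheme $U_n\wt z\cap\wt Y$. This proves \eqref{eq-orbit}.

\subsubsection{Fixed points from stabilizers}\label{sssec-stabilizer}
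Suppose the stabilizer of $z$ in $U_n\rtimes\Gm$ surjects onto $\Gm$. Then $U_nz$ contains a fixed point. Indeed, in a finite-dimensional quotient through which the group acts, a maximal torus of the stabilizer is conjugate to $\Gm$ by an element of $U_n$.

\subsubsection{(a) or (b) implies (c)}
Each of (a) and (b) implies that $\cC^\LUm$ and $(\cC^\vee)^\LU$ are monodromic. Under (a), every object of either category is obtained by pairing one variable of $\Psi(\mathbf u)$ with that object, so Lemma \ref{lem-psi} applies. Under (b), objects of $(\cC^\vee)^\LU$ are functionals on $\cC_\LU$, so they kill $\cR\star\cC$.

By symmetry, it is enough to treat a relevant $\LU$-orbit. Extending scalars replaces our categories by categories of modules over the larger field, and this preserves monodromicity. So we may assume that the orbit is that of a $k$-point $z$.

Put $O_n=U_nz$. Orbits of unipotent groups on affine varieties are closed, so $O_n$ is closed in $O_{n+1}$. By relevance, a lift $\wt z$ of $z$ trivializes the twisting on each $O_n$, equivariantly and compatibly in $n$. Let $\nabla\in(\cC^\vee)^\LU$ be the colimit of the $*$-extensions of the dualizing sheaves $\omega_{O_n}$. Its fiber at a geometric point is nonzero exactly when the point lies in some $O_n$.

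The pullback of $\nabla$ along $s\mapsto\gamma(s)\wt z$ is a nonzero monodromic complex on $\Gm$. Its cohomology modules are unions of local systems, so its generic fiber is nonzero. Hence, for some $n$, we have $\gamma(s)z\in O_n$ for generic $s$. Now \S\ref{sssec-stabilizer} gives a fixed point.
\qed[Theorem \ref{thm-geometric}]

\section{Proofs - II}\label{s-proofs2}

\subsection{Proof of Theorem \ref{thm-residue}}
We compare the residue condition with condition (c) over each algebraically closed extension of $k$. We keep the notation $k$ for the extension.

Let $z=gK$ and $\gamma'=g^{-1}\gamma g$. As $g$ and $\gamma$ vary, we obtain all cocharacters of $G$ over $F$. Let $H'\in\fg(F)$ be the derivative of $\gamma'$. Let $\fu'\subset\fp'\subset\fg(F)$ be the sums of its positive and of its nonnegative weight spaces. Then $\fp'=(\fu')^\perp$.

The orbit $\LU\cdot z$ is relevant if and only if $\beta$ vanishes on $\fk\cap\fu'$. Since $\fk$ is open, this is equivalent to
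$$\cA(K,\beta)\cap\fp'\ne\emptyset .$$
If this intersection is nonempty, it is a torsor for $(\fk+\fu')^\perp$.

\subsubsection{Sufficiency}
Suppose all formal residues vanish and the orbit is relevant. For $\xi\in\fp'$, the number $\langle\xi,H'\rangle$ depends only on the semisimple part of the Levi component of $\xi$. It is therefore the pairing of $\gamma$ with a representative of the formal residue of $\xi$.

So $\langle-,H'\rangle$ vanishes on $\cA(K,\beta)\cap\fp'$, and hence on $(\fk+\fu')^\perp$. This means that $H'\in\fk+\fu'$. Thus, for some $n$, the Lie algebra of the stabilizer of $z$ in $U_n\rtimes\Gm$ surjects onto that of $\Gm$. By \S\ref{sssec-stabilizer}, the orbit contains a fixed point. The orbits of $\LUm$ are covered by $\gamma^{-1}$.

\subsubsection{Necessity}
Suppose $\xi\in\cA(K,\beta)$ has nonzero formal residue. Let $S$ be the connected center of the centralizer of the semisimple part $\xi_{\on{ss}}$. It is a torus over $F$ that centralizes $\xi$.

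The constant term of $\xi_{\on{ss}}\in X_*(S_{\overline F})\otimes\overline F$ is a nonzero Galois-invariant vector in $X_*(S_{\overline F})\otimes k$. The form is nondegenerate on this space, hence also on its invariants. So $S$ has an $F$-rational cocharacter $\gamma'$ with $\langle\xi,H'\rangle\ne0$. Write $\gamma'=g^{-1}\gamma g$. Since $\xi\in\fp'$, the orbit of $z=gK$ is relevant.

If this orbit contained a fixed point, then $u\gamma'u^{-1}$ would map $\Gm$ into $K$ for some $u\in\exp(\fu')$. The functional $\beta$ vanishes on the Lie algebra of every torus in $K$. Since $\Ad_uH'\in H'+\fu'$, we would get
$$0=\beta(\Ad_uH')=\langle\xi,\Ad_uH'\rangle=\langle\xi,H'\rangle,$$
a contradiction.
\qed[Theorem \ref{thm-residue}]

\subsection{Proof of Theorem \ref{thm-types}}

\subsubsection{Passing to a ramified cover}
Let $\tau^m=t$, and let $X\in\tau^{-1}\ft[\tau^{-1}]$ be the polar part of $\xi$. Let $\zeta$ be a primitive $m$-th root of unity. Since $\xi$ is defined over $F$, there is $w\in W$ with $wX(\zeta\tau)=X(\tau)$. Lift $w$ to an element $\dot w$ of finite order. After replacing $m$ by a multiple, we may assume that $\dot w^m=1$ and that only even powers of $\tau$ occur in $X$.

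The formula $(\sigma Y)(\tau)=\Ad_{\dot w}Y(\zeta\tau)$ defines an automorphism of finite order of $\fg\lau\tau$, and likewise of $G\lau\tau$. It fixes $X$. Write $\dot w=\nu(\zeta)$ for a cocharacter $\nu$ of a maximal torus containing $\dot w$. Conjugation by $\nu(\tau)$ identifies $G\lau\tau^\sigma$ with $\LG$. It preserves the pairing, and it takes the neutral component of $G\pow\tau^\sigma$ to a parahoric subgroup. So we may work in $G\lau\tau^\sigma$.

\subsubsection{The subgroup}
Let $\fl=\fg^{(0)}\subset\fg$ be the centralizer of $X$. For $d>0$, let $\fg^{(d)}$ be the sum of the root spaces $\fg_\alpha$ such that $\alpha(X)$ has a pole of order exactly $d$. Put
$$\fj_1=\bigoplus_{d>0}\tau^{d/2}\fg^{(d)}\pow\tau,\qquad\fj=\fl\pow\tau\oplus\fj_1 .$$
Let $\fj_1^*$ and $\fj^*$ be the dual $k\pow\tau$-lattices, obtained by replacing $d/2$ with $-d/2$.

Each $\fg^{(d)}$ is $\fl$-stable, and $[\fg^{(d)},\fg^{(e)}]\subset\bigoplus_{f\le\max(d,e)}\fg^{(f)}$. Hence $\fj$ is a Lie algebra, and
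\begin{equation}\label{eq-lattice}
[\fj_1,\fj_1]\subset\tau\fj,\qquad\ad X:\fj_1\xrightarrow{\ \sim\ }\fj_1^* .
\end{equation}

The alternating form $\Omega(a,b)=\langle X,[a,b]\rangle$ has kernel $\fl\lau\tau$. Inside $\fl^\perp\lau\tau$, the $\Omega$-orthogonal of $\fj_1$ is $\tau\fj_1$. So $\Omega$ is a symplectic form on $(\fj_1/\tau\fj_1)^\sigma$.

Choose a Borel subalgebra $\fb_0$ of the reductive Lie algebra $\fl^\sigma$. Let $B_0$ be its connected group, and $\fn_0$ the Lie algebra of the unipotent radical of $B_0$. By Borel's fixed point theorem, $B_0$ preserves a Lagrangian subspace of $(\fj_1/\tau\fj_1)^\sigma$. Let $\fk_1\subset\fj_1^\sigma$ be its preimage, and put
$$K=B_0\ltimes\exp\big((\tau\fl\pow\tau)^\sigma\oplus\fk_1\big),\qquad\beta=\langle X,-\rangle|_\fk .$$
By \eqref{eq-lattice}, $K$ is a group. The functional $\beta$ vanishes on $[\fk,\fk]$ and on $\fb_0$. So it integrates to a homomorphism $K\to\Ga$, and this defines a level structure.

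\subsubsection{The Higgs fields}
Since $\fk_1$ is Lagrangian, the $K$-stable set $\cA(K,\beta)$ consists of the elements
$$\xi'=X+Y_0+[X,b],\qquad Y_0\in\fn_0+(\tau\fl\pow\tau)^\sigma,\quad b\in\fk_1 .$$
Suppose $b\in\tau^r\fj_1$ with $r\ge0$. Expanding the exponential gives
$$e^{\ad b}\xi'=X+Y_0+\sum_{l\ge1}(\ad b)^lY_l,\qquad Y_l\in\fj^* .$$
By \eqref{eq-lattice}, $(\ad b)^l\fj_1\subset\tau^{r+1}\fj$ for $l\ge1$. By invariance of the form, the $\fl^\perp$-component of the last sum lies in $\tau^{r+1}\fj_1^*$. So $e^{\ad b}\xi'$ has the same shape as $\xi'$, with a new $b$ in $\tau^{r+1}\fj_1$.

The iteration converges, and it conjugates $\xi'$ to an element $X+Y_0$ with $Y_0$ as above. Here $X$ is central in $\fl\lau\tau$, and $Y_0$ is nilpotent modulo $\tau$. So the semisimple part of $\xi'$ is conjugate to the sum of $X$ and an element of $\ft\otimes\overline F$ of positive valuation.
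\qed[Theorem \ref{thm-types}]

\subsection{Proof of Theorem \ref{main4}(1)}\label{ssec-tate}
Let $E=k^r$ and $\cC=\D^*(E\lau t)^{\Gm,\lambda}$, where $\Gm$ acts by scalars and $\D^*$ is as in \cite{Ra}. For lattices $\Lambda_2\subset\Lambda_1$, the category $\D(\Lambda_1/\Lambda_2)^{\Gm,\lambda}$ embeds fully faithfully in $\cC$. The embedding preserves compact objects, and it is equivariant for the stabilizer of the two lattices. The category $\cC$ is the colimit of these subcategories, so it is graded. Up to shifts, $\cC^\vee$ has the same description with $-\lambda$ in place of $\lambda$. By Lemma \ref{lem-bounded}, it suffices to prove $\gamma$-boundedness.

A compact weakly equivariant object $Q$ comes from a coherent D-module on $Y=t^{-N}E\pow t/t^NE\pow t$, for some $N$. Write $E=\bigoplus E_l$ and $Y=\bigoplus Y_l$ for the weight decompositions under $\gamma$. The attracting fibers of the action $s^{-l}\gamma(s)$ are the cosets $y+Y_{>l}$ with $y\in Y_l$. The operator $h$ of this action differs from that of $\gamma$ by a scalar.

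Apply Lemma \ref{lem-attractor} for each weight $l$ of $E$, and for one integer larger than all the weights. We get a set $\Sigma$ such that $Q^\Sigma$ has zero integral over all these cosets and zero fiber at the origin. So $Q^\Sigma$ is a finite extension of objects $\cF_l$, where $\cF_l$ is the $*$-extension of its restriction to $Y_{\ge l}\smallsetminus Y_{>l}$.

Consider the subgroup $H=1+t^{-2N}\on{Hom}(E_l,E_{>l})\pow t$ of $\LU$. We compute $\Av_*^H\cF_l$ on a quotient of two $H$-stable lattices that has $Y$ as a subquotient. The group $H$ does not change the component $v_l$ of a vector $v$.
\begin{itemize}
\item If $v_l\in t^NE_l\pow t$, the restriction of $\cF_l$ to $Hv$ is zero.
\item Otherwise $Hv$ is a union of cosets of $t^{-N}E_{>l}\pow t$, and $\cF_l$ has zero integral over each of them.
\end{itemize}
So all geometric fibers of $\Av_*^H\cF_l$ vanish. Hence $\pr(Q^\Sigma)=0$.
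\qed[Theorem \ref{main4}(1)]

\subsection{Proof of Theorem \ref{main4}(2)}\label{ssec-counter}

\subsubsection{The category}
Let $G=\on{SL}_2$ and $\gamma(s)=\on{diag}(s,s^{-1})$. Let $K\subset G\pow t$ consist of the matrices that are upper triangular modulo $t^2$. If the upper left entry is $g_0+g_1t+\cdots$, then $\beta=g_1/g_0$ is a homomorphism $K\to\Ga$.

Let $Z=\LG/K\times\bA^1$, and let $a$ be the coordinate on the second factor, on which $\LG$ acts trivially. Twist $Z$ by $\chi=\exp(a\beta)$. Let $\cC\subset\D_\chi(Z)$ be the full subcategory of objects whose restriction to $a=0$ is pulled back along the $\bA^1$-bundle $\LG/K\to\Fl_G$. It is an $\LG$-category, and it is an extension of $\D_\chi(Z_{a\ne0})$ by $\D(\Fl_G)$.

For the trace form, $\cA(K,a\beta)$ consists of the matrices
$$\begin{pmatrix}p&q\\q'&-p\end{pmatrix},\qquad p\in\frac a{2t}+tk\pow t,\quad q\in t^{-1}k\pow t,\quad q'\in tk\pow t .$$
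For $a\ne0$, their eigenvalues lie in $\pm a/2t+tk\pow t$. By Theorem \ref{thm-residue}, $Z_{a\ne0}$ satisfies condition (c), and so does $\Fl_G$.

Both pieces embed equivariantly in $\cC$, and together they generate it. Hence $\cC_\LU$ is monodromic. An invariant object of $\cC$ is an extension of invariant objects of the two pieces. Hence $\cC^\LUm$ is monodromic as well.

\subsubsection{An invariant object that is not contractive}
We first find a closed $\Gm$-orbit. The space $\LG/K$ is the locus of pairs in $\Gr_G\times\Gr_G$ in relative position $\check\alpha$. It is locally closed and disjoint from the diagonal. It contains the point
$$z=\big(x_\alpha(t^{-1})G\pow t,\ x_\alpha(2t^{-1})G\pow t\big).$$
The two components of $z$ lie in one $\Gm$-orbit, so both limits of $\gamma(s)z$ lie on the diagonal. Therefore the orbit map $o:\Gm\to\LG/K$ is finite. A lift of $z$ to $\LG$ trivializes the twisting along $o\times\on{id}_{\bA^1}$.

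Let $\cM=\omega_{\LG/K}\boxtimes\delta_0\in\cC^\LUm$. Let $\cX\in\cC_1$ be the $*$-pushforward of the dualizing sheaf along
$$\Gm\times\Gm\to Z\times\bA^1,\qquad(s,a)\mapsto\big((o(s),a),\,s\big).$$
Since $o$ is finite, the closure of the image does not meet $Z\times\{0\}$. So $\Hom(\cX,i_*\cM)=0$. On the other hand, adjunction for the finite map $o\times\on{id}_{\bA^1}$ gives
$$\Hom(\Gamma\cX,\cM)\simeq\Hom(\omega_\Gm,\omega_\Gm)\otimes\Hom(j_*\omega_\Gm,\delta_0)\ne0 .$$
Thus $\cM$ is not contractive. By Theorem \ref{thm-abstract}, condition (i) fails for $\cC$.
\qed[Theorem \ref{main4}(2)]

\begin{thebibliography}{ENV}

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[Bei]{Bei} A.~Beilinson, \emph{How to glue perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[Ber]{Ber} D.~Beraldo, \emph{Loop group actions on categories and Whittaker invariants}, arXiv:1310.5127.

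\bibitem[BFO]{BFO} R.~Bezrukavnikov, M.~Finkelberg and V.~Ostrik, \emph{Character D-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012).

\bibitem[BK]{BK} R.~Bezrukavnikov and D.~Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, arXiv:1112.6340.

\bibitem[Ch]{Ch} L.~Chen, \emph{Nearby cycles on Drinfeld-Gaitsgory-Vinberg interpolation Grassmannian and long intertwining functor}, arXiv:2008.09349.

\bibitem[CGY]{CGY} T.-H.~Chen, D.~Gaitsgory and A.~Yom Din, \emph{On the Casselman-Jacquet functor}, arXiv:1708.04046.

\bibitem[CY]{CY} T.-H.~Chen and A.~Yom Din, \emph{A formula for the geometric Jacquet functor and its character sheaf analogue}, Geom. Funct. Anal. 27 (2017).

\bibitem[DG1]{DG1} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013).

\bibitem[DG2]{DG2} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, arXiv:1308.3786.

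\bibitem[ENV]{ENV} M.~Emerton, D.~Nadler and K.~Vilonen, \emph{A geometric Jacquet functor}, Duke Math. J. 125 (2004).

\bibitem[GRV]{GRV} D.~Gaitsgory, N.~Rozenblyum and Y.~Varshavsky, \emph{Applications of (higher) categorical trace II: Deligne-Lusztig theory}, arXiv:2603.26957.

\bibitem[GIT]{GIT} R.~Gonin, A.~Ionov and K.~Tolmachov, \emph{On a t-exactness property of the Harish-Chandra transform}, arXiv:2412.07146.

\bibitem[NY]{NY} B.~C.~Ng\^o and Z.~Yun, \emph{Character sheaves on loop Lie algebras: polar partition}, arXiv:2506.14584.

\bibitem[Ra]{Ra} S.~Raskin, \emph{D-modules on infinite dimensional varieties}, preprint, 2015.

\bibitem[Ri]{Ri} T.~Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, arXiv:1611.01669.

\bibitem[Yu]{Yu} J.-K.~Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. 14 (2001).

\end{thebibliography}

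\end{document}
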